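\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\mathrm{sat}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Short proofs for cycle saturation in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sat(G,C_m)$ be the least number of edges in a maximal subgraph of $G$ with no cycle of length $m$. Demidovich, Skorkin and Zhukovskii proved that, for constant $p\in(0,1)$ and $m\ge5$, whp $\sat(G(n,p),C_m)=n+\Theta(n/\ln n)$, with explicit constants. We give a short self-contained proof, with the same constant in the upper bound and a constant more than twice as large in the lower bound. The lower bound argument also covers $m=4$. We reprove their upper bounds for $m=4$ as well, and improve the one for small $p$.
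\end{abstract}

\section{Introduction}

A spanning subgraph $H$ of a graph $G$ is \emph{$F$-saturated in $G$} if $H$ has no copy of $F$, while $H+e$ has one for every $e\in E(G)\setminus E(H)$. The least number of edges in such an $H$ is the \emph{saturation number} $\sat(G,F)$. For $G=K_n$, the notion goes back to Zykov \cite{Zyk} and to Erd\H{o}s, Hajnal and Moon \cite{EHM}, who settled the case of cliques. For cycles, Ollmann \cite{Oll} found that $\sat(K_n,C_4)=\lfloor(3n-5)/2\rfloor$ when $n\ge5$, and F\"uredi and Kim \cite{FK} proved that $\sat(K_n,C_m)=n+n/m+O(n/m^2+m^2)$.

\medskip
In this paper the host is the random graph $G(n,p)$ on $[n]=\{1,\ldots,n\}$, whose edges appear independently with a fixed probability $p\in(0,1)$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. Throughout,
\[
q=1-p,\qquad L=\log_{1/q}n .
\]
The first results in this setting are due to Kor\'andi and Sudakov \cite{KS}, who showed that whp $\sat(G(n,p),K_m)=(1+o(1))nL$ for $m\ge3$. Stars were treated in \cite{MT,DZ}, and more general pattern graphs in \cite{DHZ,MMTZ}.

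Cycles were studied by Demidovich, Skorkin and Zhukovskii. Their main theorem \cite[Theorem 1]{DSZ} is the following statement with $m-1$ in place of the smaller number $\lfloor(m-3)/2\rfloor$. Our aim is to give it a simple proof.

\begin{theorem}\label{th1}
For fixed $p\in(0,1)$ and $m\ge5$, whp
\[
n+(1-o(1))\frac{n}{4\lfloor(m-3)/2\rfloor L}\le\sat(G(n,p),C_m)\le n+(1+o(1))\frac{n}{2L}.
\]
\end{theorem}

The lower bound in \cite{DSZ} comes from bounding the degrees, heights and sizes of the trees that hang from the $2$-core of a saturated graph. We keep two ideas from there: shallow pendant trees are induced in the host, and the edges outside a spanning forest pay for its branches. The change is that we grow the forest from the vertices of large degree. Almost every vertex is within distance $(m-1)/2$ of them, so deep trees never have to be considered, and one count finishes the proof. Vertices of large degree were used in a similar way for complete bipartite pattern graphs by Miralaei, Mohammadian, Tayfeh-Rezaie and Zhukovskii \cite[Section 5]{MMTZ}, following Bohman, Fonoberova and Pikhurko \cite{BFP}. The only property of $G(n,p)$ that we need here is a first moment bound on induced forests.

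For the upper bound we use the graph from \cite{DSZ}, which consists of wheels with a common hub and of stars centred on their rims. There it is embedded by means of an induced cycle factor, an exponential bound for induced stars, and a final matching. We need none of these. We pick the wheels first, without exposing the edges from their rims to the rest of the graph. Then one greedy rule, modelled on Bollob\'as's colouring of $G(n,p)$ \cite{Bol}, attaches all the other vertices.

\medskip
The two remaining theorems of \cite{DSZ} concern $C_4$, and they have short proofs too.

\begin{theorem}\label{th2}
For fixed $p\in(0,1)$, whp
\[
\sat(G(n,p),C_4)\le\left(\frac{3(1+q^3)}{2(1-q^3)}+o(1)\right)n .
\]
\end{theorem}

In \cite[Theorem 2]{DSZ} this bound is given for $p>1-7^{-1/3}$, and a weaker one is given for the other values of $p$ (see the remark in Section \ref{s4}). We take only the triangles and stars of the construction in \cite{DSZ}, and show that \emph{every} $C_4$-free extension of them is sparse. This way of avoiding an explicit saturated graph goes back to K\'aszonyi and Tuza \cite{KT}. It was applied to random hosts by Diskin, Hoshen and Zhukovskii \cite{DHZ} and then in \cite{MMTZ}, where it gives the larger constant $1/2+1/p$ for $C_4$.

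\begin{theorem}[{\cite[Theorem 3]{DSZ}}]\label{th3}
For fixed $p\in(0,1)$, whp $\sat(G(n,p),C_4)\ge(3/2-o(1))n$.
\end{theorem}

The original proof of Theorem \ref{th3} was already simplified in \cite{MMTZ}. Here it is the case $m=4$ of the count used for Theorem \ref{th1}.

\medskip
Section \ref{s2} states the inequalities of Chernoff and Janson and proves two standard facts about $G(n,p)$. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}

The length of a path is its number of edges. We write $G[V]$ for the subgraph of $G$ induced on $V$, and $N(v)$ for the neighbourhood of $v$ in $G(n,p)$. We always assume that $n$ is large. The next two inequalities are special cases of \cite[Theorems 2.1 and 2.14]{JLR}.

\begin{theorem}[Chernoff]\label{chernoff}
If $X$ is binomial with mean $\mu$, then ${\sf P}(X\le\mu/2)\le e^{-\mu/8}$.
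\end{theorem}

\begin{theorem}[Janson]\label{janson}
Let $A_1,A_2,\ldots$ be distinct nonempty subsets of a finite set, and let $S$ contain each element of that set independently with probability $q$. Put $\mu=\sum_i{\sf P}(A_i\subset S)$ and $\Delta=\sum{\sf P}(A_i\cup A_j\subset S)$, the latter sum being over ordered pairs $(i,j)$ with $A_i\cap A_j\ne\varnothing$, including $i=j$. Then $S$ contains no $A_i$ with probability at most $e^{-\mu^2/(2\Delta)}$.
\end{theorem}

Set
\[
a=\lceil2\log_{1/q}(3n)\rceil+3,\qquad k=\lfloor2\log_{1/q}(n/\ln^6n)\rfloor,\qquad d=\lceil n/\ln^3n\rceil .
\]
Both $a$ and $k$ are $(2+o(1))L$. The first lemma is a routine first moment estimate (see \cite{EP} for trees). The second is essentially due to Bollob\'as \cite{Bol}, and we include the usual proof by Janson's inequality.

\begin{lemma}\label{forest}
Whp every induced forest in $G(n,p)$, and in particular every independent set, has fewer than $a$ vertices.
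\end{lemma}

\begin{proof}
It suffices to exclude induced forests on exactly $a$ vertices. A given $a$-set carries at most $a^a$ forests, since a forest is described by sending each vertex to its parent and each root to itself. Each of them has at least $a(a-3)/2$ non-edges. So the expected number of induced forests on $a$ vertices is at most
\[
\binom na a^aq^{a(a-3)/2}\le\bigl(enq^{(a-3)/2}\bigr)^a\le(e/3)^a\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{indep}
Whp every set of $d$ vertices of $G(n,p)$ contains an independent set of size $k$.
\end{lemma}

\begin{proof}
Fix a $d$-set. Apply Theorem \ref{janson} with $S$ the set of non-edges, and with the $A_i$ being the sets of pairs inside its $k$-subsets. A random $k$-subset meets a given one in $j$ vertices with probability at most $\binom kj(k/d)^j\le(k^2/d)^j$, so
\[
\frac{\Delta}{\mu^2}=\sum_{j=2}^k\frac{\binom kj\binom{d-k}{k-j}}{\binom dk}\,q^{-\binom j2}\le\sum_{j=2}^k\left(\frac{k^2q^{-j/2}}{d}\right)^j .
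\]
The logarithm of the last summand is convex in $j$, so the largest term has $j=2$ or $j=k$. The former is $O(k^4/d^2)$, and the latter is at most $(k^2/\ln^3n)^k=n^{-\omega(1)}$. Hence the $d$-set fails with probability at most $\exp(-n^{2-o(1)})$, and there are at most $2^n$ such sets.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

\subsection{Lower bound}

We prove a deterministic statement, which includes the case $m=4$.

\begin{lemma}\label{lower}
Fix $m\ge4$ and put $h=\lfloor(m-1)/2\rfloor$. If a graph $G$ on $[n]$ has no induced forest on $a$ vertices, then
\[
\sat(G,C_m)\ge n+(1-o(1))\frac{n}{2+2(h-1)a}.
\]
\end{lemma}

For $m\ge5$ we have $h-1=\lfloor(m-3)/2\rfloor\ge1$. Since $a=(2+o(1))L$, Lemmas \ref{forest} and \ref{lower} give the lower bound in Theorem \ref{th1}.

\medskip
\noindent\textbf{Proof of Lemma \ref{lower}.} Let $H$ be $C_m$-saturated in $G$. We may assume that $|E(H)|\le2n$. By saturation,
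\begin{equation}\label{path}
\text{the ends of every edge of $G$ are joined in $H$ by a path of length $1$ or $m-1$.}
\end{equation}
All distances below are measured in $H$.

\begin{claim}\label{roots}
There is a set $R$ of $O(n/a^3)$ vertices such that every vertex is within distance $h$ of $R$.
\end{claim}

\begin{proof}
Put $D=a^3$. Let $B$ be the set of vertices of degree greater than $D$ in $H$, so that $|B|\le4n/D$. Let $Z$ be the set of vertices that have no vertex of $B$ within distance $h$. Since $m-1\le2h+1$, a path of length at most $m-1$ in $H$ with both ends in $Z$ avoids $B$. By \eqref{path}, all degrees in $G[Z]$ are therefore at most $D+D^{m-1}<D^m$. So $G[Z]$ has an independent set of size at least $|Z|/D^m$, whence $|Z|\le aD^m=(\ln n)^{O(1)}$. Take $R=B\cup Z$.
\end{proof}

\begin{claim}\label{bridges}
A tree that consists of bridges of $H$ and has diameter less than $m-1$ has fewer than $a$ vertices.
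\end{claim}

\begin{proof}
A path made of bridges is the only path in $H$ between its ends. So, by \eqref{path}, the tree is induced in $G$.
\end{proof}

The \emph{depth} of a vertex is its distance from $R$. For each $v\notin R$, choose as its \emph{parent} a neighbour in $H$ of smaller depth. This gives a spanning forest $F\subset H$, rooted at $R$, with $n-|R|$ edges. Call the other
\[
x=|E(H)|-n+|R|
\]
edges of $H$ \emph{extra}. \emph{Mark} a vertex $v\notin R$ if $v$ or one of its descendants is an end of an extra edge. Each end marks at most one vertex of each depth, so there are at most $2x$ marked vertices of each depth. If $v\notin R$ is unmarked, then the edge to its parent is the only edge of $H$ leaving the set formed by $v$ and its descendants. Hence this edge is a bridge.

Delete from $F$ the vertices of $R$ and the edge from each marked vertex to its parent. What remains is a partition of $[n]\setminus R$ into trees of bridges, each of diameter at most $2(h-1)<m-1$. By Claim \ref{bridges}, each has fewer than $a$ vertices. Sort these trees by their vertex of least depth, which is of one of three kinds.
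\begin{itemize}
\item It is marked and has depth less than $h$. There are at most $2x(h-1)$ such trees.
\item It is marked and has depth $h$. There are at most $2x$ such trees, and each is a single vertex.
\item It is an unmarked child of a vertex of $R$. There are at most $a|R|$ such trees, by Claim \ref{bridges} applied to the star formed by a root and its unmarked children.
\end{itemize}
Therefore
\[
n-|R|\le2x(h-1)a+2x+a^2|R| .
\]
As $a^2|R|=o(n)$, we get $x\ge(1-o(1))n/(2+2(h-1)a)$. The lemma follows, because $|E(H)|=n+x-|R|$ and $|R|=o(n/a)$.\qed

\subsection{Upper bound}

By a \emph{wheel} we mean a cycle $C_{m-2}$, the \emph{rim}, together with a \emph{hub} adjacent to all of its vertices. Put $b=\lceil n/k\rceil$, and let $\ell$ be the least multiple of $m-2$ with $\ell\ge b+n/\ln^2n$. Then $\ell=(1+o(1))n/(2L)$.

\begin{lemma}\label{upper}
Whp $G(n,p)$ contains
\begin{itemize}
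\item a union $W$ of induced wheels with common hub $1$ and disjoint rims, with $\ell$ rim vertices $z_1,\ldots,z_\ell$ in total;
\item independent sets $I_i\subset N(z_i)$, $i\in[\ell]$, possibly empty, that partition $[n]\setminus V(W)$.
\end{itemize}
\end{lemma}

Edges of $G(n,p)$ between different rims are allowed; they are not part of $W$. We deduce the upper bound before proving the lemma.

Let $H$ consist of $W$ and the edges from $z_i$ to $I_i$, $i\in[\ell]$. It has $2\ell+(n-1-\ell)=n-1+\ell$ edges, as required. It is $C_m$-free, since each of its cycles lies in one wheel and a wheel has $m-1$ vertices.

To check saturation, note that a rim vertex is joined to the hub by paths of all lengths $1,\ldots,m-2$ in its wheel. So vertices of different rims are joined in $W$ by paths of all lengths $2,\ldots,2m-4$. Two vertices of the same rim are joined by paths of all lengths $2,\ldots,m-2$: split the rim into two disjoint clockwise arcs starting at these vertices, and connect initial segments of the arcs through the hub.

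Now let $uv$ be an edge of $G(n,p)$ outside $H$. Put $u'=z_i$ if $u\in I_i$ and $u'=u$ if $u\in V(W)$, and define $v'$ likewise. Then $u'\ne v'$, because the sets $I_i$ are independent. Let $j\le2$ be the number of ends of $uv$ outside $W$. We need a path of length $m-1-j\ge2$ from $u'$ to $v'$ in $W$. If $u'$ and $v'$ lie in one wheel, then $j\ge1$ because the wheel is induced, so this length is at most $m-2$. Otherwise they lie on different rims, and the length is at most $m-1\le2m-4$. In both cases the path exists, so $uv$ closes a $C_m$. Thus $H$ is $C_m$-saturated in $G(n,p)$.

\medskip
\noindent\textbf{Proof of Lemma \ref{upper}.} Fix $\lfloor(n-1)/(m-2)\rfloor$ disjoint $(m-2)$-subsets of $[n]\setminus\{1\}$. Expose the pairs inside each of them and the pairs containing $1$. Independently and with a constant positive probability, each subset is the rim of an induced wheel with hub $1$. Since $\ell=o(n)$, whp at least $\ell/(m-2)$ subsets succeed. The first $\ell/(m-2)$ of them give $W$.

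Put $U_1=[n]\setminus V(W)$ and expose all pairs inside $U_1$. No pair between $\{z_1,\ldots,z_\ell\}$ and $U_1$ has been exposed so far. For $i=1,\ldots,\ell$, perform the following step.
\begin{quote}
Expose the pairs between $z_i$ and $U_i$. Let $I_i$ be a largest independent subset of $N(z_i)\cap U_i$, with ties broken by a fixed rule, and put $U_{i+1}=U_i\setminus I_i$.
\end{quote}
We must show that whp $U_{\ell+1}=\varnothing$.

Given everything exposed before step $i$, the size of $N(z_i)\cap U_i$ is binomial with mean $p|U_i|$. If $|U_i|\ge2d/p$, then by Theorem \ref{chernoff} this size is less than $d$ with probability at most $e^{-d/4}$. By the union bound and Lemma \ref{indep}, whp every step with $|U_i|\ge2d/p$ removes at least $k$ vertices. Since $bk\ge n$, whp $|U_{b+1}|<2d/p$.

Condition on any outcome of the exposure up to the end of step $b$ with $|U_{b+1}|<2d/p$, and let $\rho$ be the conditional probability that $U_{\ell+1}\ne\varnothing$. Whenever $U_i$ is nonempty, step $i$ removes a vertex with probability at least $p$. So the last $\ell-b$ steps remove at least $(\ell-b)p\rho$ vertices in expectation. They cannot remove more than $2d/p$, and hence
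\[
\rho\le\frac{2d}{p^2(\ell-b)}=O\left(\frac1{\ln n}\right).
\]
This proves Lemma \ref{upper}, and with it Theorem \ref{th1}.\qed

\section{Proof of Theorem \ref{th2}}\label{s4}

Put $r=\lceil L\rceil$. Fix $\lfloor n/3\rfloor$ disjoint triples and expose the pairs inside each. Whp at least $r$ of them are triangles. Let $T_1,\ldots,T_r$ be the first $r$ of these, and let $X$ be their union.

The \emph{level} $t(v)$ of a vertex $v\notin X$ is the least $i$ such that $v$ has a neighbour in $T_i$, or $r+1$ if there is no such $i$. The levels are independent, and ${\sf P}(t(v)>i)=q^{3i}$ for $0\le i\le r$. Since $nq^{3r}\to0$, whp all levels are at most $r$. Their variances are bounded, so by Chebyshev's inequality whp
\begin{equation}\label{levels}
\sum_{v\notin X}(t(v)-1)\le\left(\frac{q^3}{1-q^3}+o(1)\right)n .
\end{equation}

Attach each $v\notin X$ by an edge to one of its neighbours in $T_{t(v)}$, and let $V_x$ be the set of vertices attached to $x\in X$. These edges and the $r$ triangles form a $C_4$-free graph. Extend it arbitrarily to a maximal $C_4$-free subgraph $H$ of $G(n,p)$. Since $H$ has no $C_4$,
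\begin{itemize}
\item no vertex other than $x$ is adjacent in $H$ to two vertices of $V_x$;
\item $H$ has no edge between $V_x$ and $V_y$ when $x\ne y$ lie in the same $T_i$.
\end{itemize}
So, in $H$, a vertex $v\notin X$ has at most one neighbour on its own level and at most three on each lower level. A vertex $x\in X$ has degree at most $|V_x|+2|X|$, so at most $n+2|X|^2$ edges meet $X$. By \eqref{levels},
\[
|E(H)|\le n+2|X|^2+\frac n2+3\sum_{v\notin X}(t(v)-1)\le\left(\frac32+\frac{3q^3}{1-q^3}+o(1)\right)n,
\]
which is the stated bound.\qed

\medskip
\noindent\textbf{Remark.} For $p\le1-7^{-1/3}$, the constant in \cite[Theorem 2]{DSZ} is $\frac{s+1}2+\frac{sq^s}{1-q^s}$, where $s$ is the least positive integer with $(2s^2+1)q^s<1$. Theorem \ref{th2} implies that bound. Indeed, here $q>1/2$, so $s\ge3$ and $q^s<1/19$. Also $q\ge4^{-p}$ for $p\le1/2$ by convexity, so $sp>2$. Therefore
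\[
\frac32+\frac{3q^3}{1-q^3}=\frac32+\frac qp\cdot\frac{3q^2}{1+q+q^2}<\frac12+\frac1p<\frac{s+1}2 .
\]

\section{Proof of Theorem \ref{th3}}\label{s5}

For $m=4$ we have $h=1$, so Lemmas \ref{forest} and \ref{lower} give whp $\sat(G(n,p),C_4)\ge n+(1-o(1))n/2$.\qed

\end{document}
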